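\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{exam}[theo]{Example}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\lcdef}{lcdef}
\DeclareMathOperator{\Ish}{Ish}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\diag}{diag}

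\begin{document}

\begin{abstract}
We study how the local cohomological defect of an affine toric variety varies among the cones with a fixed face lattice. In dimension four, we prove that every jump locus is covered by finitely many rational families defined over $\QQ$. Hence rational cones are dense in it, and the possible defects can be computed from the face lattice. The same holds for the Betti numbers of toric threefolds. The proof rests on a rationality theorem for matrices of given rank supported on a planar graph. That theorem also extends the rationality part of Steinitz's theorem to all planar configurations of linear subspaces, in every ambient dimension. In dimension five, by contrast, the jump loci encode arbitrary varieties over $\QQ$. In each dimension at least five, deciding whether the defect of a toric variety is determined by its face lattice is equivalent to Hilbert's tenth problem over $\QQ$.
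\end{abstract}

\title[Rationality and universality for toric local cohomology]{Rationality and universality for the local cohomological dimension of toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

This article takes up a problem left open by Kim and Venkatesh \cite{KV}: how does the local cohomological dimension of an affine toric variety depend on its cone? All toric varieties below are complex.

For a variety $X$ in a smooth variety $W$, the local cohomological dimension is the largest $q$ with $\mathcal H^q_X(\mathcal O_W)\ne0$. Its excess over the codimension is the \emph{local cohomological defect} $\lcdef(X)$, an invariant of $X$ alone. Musta\c{t}\u{a} and Popa \cite[Remark 4.31]{MP} asked for a description of it in the toric case. Kim and Venkatesh computed the defect of the toric variety $X_\sigma$ from the Ishida complexes of the cone $\sigma$ and its faces. They showed that it is not determined by the face lattice of $\sigma$, already in dimension four. In that dimension they also gave combinatorial conditions which force each of the two possible values.

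We describe the loci on which the defect jumps. Let $\cP$ be the face lattice of a strongly convex polyhedral cone of dimension $n$. Its \emph{realization space} $\cR(\cP)$ is the set of tuples $(x_\rho)$ of vectors in $\RR^n$, indexed by the rays of $\cP$, that generate a cone with labelled face lattice $\cP$. We refer to these tuples simply as cones. The rational ones give the toric varieties of type $\cP$. Let $\PL(\sigma)$ be the space of functions on $\partial\sigma$ that are linear on every facet, and put
\[
\delta(\sigma)=\dim\PL(\sigma)-n,\qquad \cR_r(\cP)=\{\sigma\in\cR(\cP):\delta(\sigma)=r\}.
\]
For rational $\sigma$ and $n\ge4$, one has $\lcdef(X_\sigma)\le n-3$, with equality exactly when $\delta(\sigma)>0$ (Proposition \ref{prop:delta}). In dimension four, therefore, $\delta$ determines the defect.

The number $\delta(\sigma)+1$ has two older interpretations. It is the second Betti number of the projective toric variety obtained by projecting $\partial\sigma$ along an interior ray. That Betti and Picard numbers of toric varieties are not combinatorial goes back to McConnell \cite{McC} and Eikelberg \cite{Eik}. It is also the dimension of the cone of Minkowski summands of a cross-section of $\sigma^\vee$, modulo translations. The dependence of Minkowski decomposability on the realization was studied by Kallay \cite{Kal} and Smilansky \cite{Smi}. Recent work gives sufficient criteria \cite{PP}, bounds for special types \cite{COPP}, and classifications for few vertices or edges \cite{PY,WY}. We know of no earlier structure theorem that covers all the loci $\cR_r(\cP)$ in dimension four.

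\subsection{Dimension four}
When $n=4$, Steinitz's theorem shows that rational points are dense in $\cR(\cP)$; see \cite{RG}. This handles the open locus on which $\delta$ is minimal. The other loci are cut out by determinantal equations, and Steinitz's theorem does not say whether they contain any toric varieties at all.

In the following definition, a variety is a reduced separated scheme of finite type, possibly reducible or empty.

\begin{defi}\label{defi:tame}
A variety $Y$ over $\QQ$ is \emph{tame} if it has both of the following properties.
\begin{enumerate}
\item Every irreducible component of $Y$ is stably rational over $\QQ$.
\item There are finitely many $\QQ$-morphisms $\phi_i\colon U_i\to Y$, with each $U_i$ open in an affine space, such that $Y(k)=\bigcup_i\phi_i(U_i(k))$ for every field $k\supset\QQ$.
\end{enumerate}
\end{defi}

The second property concerns all points, including singular ones. It implies that $Y(\QQ)$ is dense in $Y(\RR)$ in the Euclidean topology.

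\begin{theo}\label{theo:four}
Let $\cP$ be the face lattice of a $4$-dimensional cone and let $r\ge0$. Then $\cR_r(\cP)$ is a Euclidean open subset of $Y(\RR)$ for a tame locally closed subvariety $Y$ of the space of tuples $(x_\rho)$. In particular, rational cones are dense in $\cR_r(\cP)$.
\end{theo}

Thus the toric fourfolds of type $\cP$ with a given defect are exactly those obtained from finitely many formulas by substituting rational numbers subject only to open conditions. The proof constructs these formulas recursively.

\begin{coro}\label{coro:four}
\leavevmode
\begin{enumerate}
\item There is an algorithm that computes, from the face lattice $\cP$ of a $4$-dimensional cone, the set of local cohomological defects of the affine toric varieties of type $\cP$.
\item There is an algorithm that computes all sequences of Betti numbers of the complete, or of the projective, toric threefolds with a given poset of cones.
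\item Every $3$-polytope is a limit of rational polytopes with the same face lattice and the same dimension of the cone of Minkowski summands.
\end{enumerate}
\end{coro}

\subsection{Matrices supported on planar graphs}
Theorem \ref{theo:four} comes from a general fact about planar graphs. Let $\Gamma$ be a finite bipartite graph with vertex classes $I$ and $J$. An $I\times J$ matrix is \emph{supported on $\Gamma$} if its entries vanish outside the edges of $\Gamma$. Write $\Mat_r(\Gamma)$ for the variety of such matrices with kernel of dimension exactly $r$.

\begin{theo}\label{theo:planar}
If $\Gamma$ is planar, then $\Mat_r(\Gamma)$ is tame for every $r$.
\end{theo}

In particular, the minimum rank of a sign pattern with planar support is attained over $\QQ$. This was conjectured for all sign patterns in \cite{AHKLR}, and is false in general \cite{BFHRS,KR}. The theorem also has the following geometric consequence.

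\begin{coro}\label{coro:subspaces}
Let $G$ be a finite planar graph, and assign a linear subspace $U_v\subset\RR^n$ to every vertex $v$. Then there are subspaces $U'_v$ defined over $\QQ$, arbitrarily close to the $U_v$ and of the same dimensions, such that
\[
\dim(U'_v\cap U'_w)=\dim(U_v\cap U_w)\qquad\text{for every edge }vw.
\]
\end{coro}

For example, the vertices of a polyhedral $2$-sphere in any $\RR^d$ can be moved to nearby rational points while all faces stay flat. The analogous statement fails for surfaces of higher genus, by Brehm's examples (see \cite{Zie}), and for $3$-spheres \cite{RG}.

We prove Theorem \ref{theo:planar} by induction on $r$. A kernel vector lets us replace a planar matrix by another planar matrix with smaller kernel. This operation is a version of the hyperplane section of a triple crossing diagram map, which was developed for the study of cluster structures in \cite{Aff,AGGR}, following \cite{AGPR}. Our contribution is to apply it to arbitrary graphs on the sphere and to matrices of non-generic rank. There it can be reversed by choosing a vector in the left kernel, and this yields the parametrizations.

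\subsection{Dimension five and higher}
Realization spaces of $5$-dimensional cones can be arbitrarily complicated, by Richter-Gebert's universality theorem \cite{RG}. We show that the jump loci of the defect can be complicated even when the realization space is smooth and rational.

\begin{theo}\label{theo:five}
From equations for an affine variety $Z$ over $\QQ$, one can compute finitely many face lattices $\cP^{(i)}$ of $5$-dimensional cones, and rational cones $\sigma_i\in\cR_0(\cP^{(i)})$, with the following properties.
\begin{enumerate}
\item Each $\cR(\cP^{(i)})$ is an open subset of the real locus of a smooth rational variety over $\QQ$.
\item On $\cR(\cP^{(i)})$ we have $\delta\le1$, and $\lcdef(X_\sigma)=1+\delta(\sigma)$ when $\sigma$ is rational.
\item There is a continuous map $\coprod_i\cR_1(\cP^{(i)})\to Z(\RR)$, given locally by rational functions over $\QQ$. For every subfield $k\subset\RR$, it maps the points with coordinates in $k$ onto $Z(k)$.
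\end{enumerate}
\end{theo}

\begin{coro}\label{coro:decision}
Fix $n$, and consider the following problem: given a rational $n$-dimensional cone $\sigma$, decide whether all affine toric varieties with the face lattice of $\sigma$ have the same local cohomological defect. The problem is decidable for $n\le4$. For every $n\ge5$ it is Turing equivalent to Hilbert's tenth problem over $\QQ$.
\end{coro}

The undecidability of Hilbert's tenth problem over $\QQ$ is proved in the recent preprints \cite{OAI,BB}. Granting that result, the problem above is decidable if and only if $n\le4$. None of our proofs uses it.

\begin{rema}
The algorithms in Corollary \ref{coro:four} use real quantifier elimination. We do not obtain a closed graph-theoretic criterion for $\cR_r(\cP)$ to be nonempty.
\end{rema}

\subsection{Organization of the paper}
In \S\ref{sec:prelim} we collect facts about cones, Ishida complexes and tame varieties. Theorem \ref{theo:planar} and Corollary \ref{coro:subspaces} are proved in \S\ref{sec:planar}, and the results in dimension four in \S\ref{sec:four}. In \S\ref{sec:five} we prove Theorem \ref{theo:five} and Corollary \ref{coro:decision}.

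\section{Preliminaries}\label{sec:prelim}

\subsection{Cones}
Let $N=\ZZ^n$ and let $M$ be the dual lattice. Cones in $N_\RR$ are strongly convex and polyhedral, but need not be rational. We write $\langle\mu\rangle$ for the span of a face $\mu$, and $\cP_m$ for the set of $m$-dimensional faces in $\cP$. The following standard fact lets us recognize realizations.

\begin{lemm}\label{lemm:facets}
Let $\cP$ be the face lattice of an $n$-dimensional cone, and let $x_\rho\in\RR^n$ for $\rho\in\cP_1$. Suppose that for every facet $\mu$ some linear function vanishes on the $x_\rho$ with $\rho\subset\mu$ and is positive on the others. Then $(x_\rho)\in\cR(\cP)$.
\end{lemm}

\begin{proof}
The sum of these functions is positive on every $x_\rho$, so the $x_\rho$ generate a strongly convex cone $\sigma$. Every face in $\cP$ is an intersection of facets. Hence $\mu\mapsto\sum_{\rho\subset\mu}\RR_{\ge0}x_\rho$ embeds $\cP$ in the face lattice of $\sigma$. The embedding preserves dimensions, since maximal chains in $\cP$ have length $n$.

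In both lattices an interval of length two has exactly two middle elements. So if a complete flag of faces of $\sigma$ lies in the image, then so does any flag differing from it in one face. Any two complete flags are connected by such changes, and the embedding is therefore onto.
\end{proof}

Projection along an interior ray of $\sigma$ maps its proper faces to a complete fan in $\RR^{n-1}$. This is the normal fan of a cross-section $P$ of $\sigma^\vee$, and every normal fan arises in this way. The projection identifies $\PL(\sigma)$ with the space of piecewise linear functions on the fan. Thus the cone of Minkowski summands of dilates of $P$ has dimension $\delta(\sigma)+1$, modulo translations.

For a complete rational fan, the piecewise linear functions modulo the linear ones form the second real cohomology group of the toric variety \cite[\S4.2 and \S12.3]{CLS}. So when $\sigma$ and the ray are rational, the projective toric variety $E$ of the projected fan satisfies
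\begin{equation}\label{eq:b2}
b_2(E)=\delta(\sigma)+1.
\end{equation}

\subsection{The Ishida complex}\label{sec:ishida}
Let $\sigma$ be rational of dimension $n$, and let $0\le l\le n$. The complex $\Ish^l_\sigma$ has the term $\bigoplus_{\mu\in\cP_m}\bigwedge^{l-m}\mu^\perp$ in degree $m$, for $0\le m\le l$. If $\mu$ is a facet of $\tau$, the corresponding component of the differential is contraction with the primitive generator $n_{\mu,\tau}$ of $\tau$ modulo $\langle\mu\rangle$. By \cite[Proposition 1.3]{KV},
\begin{equation}\label{eq:lcdef}
\lcdef(X_\sigma)=\max\{\,i+l-\dim\tau:\ \tau\in\cP,\ H^i(\Ish^l_\tau)\ne0\,\},
\end{equation}
where each face is regarded as a cone in its own span. Since toric varieties are Cohen--Macaulay, \cite{DT} gives $\lcdef(X_\sigma)\le\max\{0,n-3\}$.

Choose a generator $\omega_\mu$ of the top exterior power of $\mu^\perp\cap M$. Contraction into $\omega_\mu$ gives an isomorphism
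\[
\textstyle\bigwedge^{n-l}(N_\RR/\langle\mu\rangle)\simeq\bigwedge^{l-m}\mu^\perp .
\]
Contraction with $n_{\mu,\tau}$ sends $\omega_\mu$ to $\pm\omega_\tau$. So, up to an overall sign, the differential becomes the sum of the natural projections, multiplied by the cellular incidence signs. This description makes sense for real cones. It shows that the right side of \eqref{eq:lcdef} is an explicit semialgebraic function on $\cR(\cP)$.

The next proposition is essentially known; compare \cite{DT} and \cite[Corollary 1.6]{KV}.

\begin{prop}\label{prop:delta}
Let $\sigma$ be a rational cone of dimension $n\ge4$. Then $H^{n-2}(\Ish^{n-1}_\sigma)$ has dimension $\delta(\sigma)$, and $\lcdef(X_\sigma)=n-3$ if and only if $\delta(\sigma)>0$.
\end{prop}

\begin{proof}
The complex $\Ish^n_\sigma$ is the augmented cellular cochain complex of a cross-section of $\sigma$, so it is exact. The complex $\Ish^{n-1}_\sigma$ is the quotient of $N_\RR\otimes\Ish^n_\sigma$ by the subcomplex with terms $\bigoplus_{\mu\in\cP_m}\langle\mu\rangle$. Hence $H^{n-2}(\Ish^{n-1}_\sigma)$ is dual to the middle homology of
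\[
M_\RR\longrightarrow\bigoplus_{\mu\in\cP_{n-1}}\langle\mu\rangle^*\longrightarrow\bigoplus_{\mu\in\cP_{n-2}}\langle\mu\rangle^* .
\]
The facets containing a given face are connected through codimension two faces containing it. So the kernel of the second map is $\PL(\sigma)$, which proves the first assertion.

In \eqref{eq:lcdef}, a proper face contributes at most $n-4$. The cone $\sigma$ itself can contribute $n-3$ only through $(i,l)=(n-3,n)$ or $(n-2,n-1)$. The first of these groups vanishes.
\end{proof}

\subsection{Tame varieties}

\begin{lemm}\label{lemm:tame}
\leavevmode
\begin{enumerate}
\item An open subvariety of a tame variety is tame.
\item A variety that is a finite union of tame locally closed subvarieties is tame.
\item Let $E^\circ$ be an open subset of a vector bundle over $Y$. If $Y$ is tame, then so is $E^\circ$. The converse holds if $E^\circ$ meets every fiber.
\end{enumerate}
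\end{lemm}

\begin{proof}
Part (1) is clear. For (2), combine the parametrizations of the pieces, and note that every component of the union is birational to a component of a piece.

For (3), a vector bundle over an irreducible variety is stably birational to it. This gives both implications for Definition \ref{defi:tame}(1). Given parametrizations of $Y$, pull back the bundle, trivialize it on a finite open cover, and restrict to the preimage of $E^\circ$. Conversely, suppose that $E^\circ$ meets every fiber. Then $E^\circ(k)\to Y(k)$ is onto for every $k\supset\QQ$, because $k$ is infinite. So parametrizations of $E^\circ$ give parametrizations of $Y$.
\end{proof}

In particular, factors $\bA^e$ and $\Gm^e$ do not affect tameness. We will also use that the kernels, and the left kernels, of a family of matrices of constant rank over a reduced base form a vector bundle.

\section{Rank loci of planar matrices}\label{sec:planar}

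We call the vertices in $I$ \emph{rows} and those in $J$ \emph{columns}. Let $\Mat^*_r(\Gamma)\subset\Mat_r(\Gamma)$ be the open subset where the entries on all edges are nonzero.

\begin{proof}[Proof of Theorem \ref{theo:planar}]
We use induction on $r$, for all planar graphs at once. The variety $\Mat_0(\Gamma)$ is open in an affine space, so let $r\ge1$. The variety $\Mat_r(\Gamma)$ is the union of the varieties $\Mat_r^*$ of the spanning subgraphs of $\Gamma$. It therefore suffices to show that $\Mat_r^*(\Gamma)$ is tame. Fix an embedding of $\Gamma$ in the oriented sphere.

\smallskip
\noindent\emph{Step 1: rows of degree at most three.}
Suppose that a row has neighbors $1,\ldots,d$ in cyclic order, with $d\ge4$. Add a new column, with variable $y$, and replace the row by two rows of the form
\[
a_1x_1+a_2x_2+py=0,\qquad qy+a_3x_3+\cdots+a_dx_d=0.
\]
The new graph $\widetilde\Gamma$ is planar. Eliminating $y$ gives $\Mat^*_r(\widetilde\Gamma)\simeq\Mat^*_r(\Gamma)\times\Gm^2$, where the last factor records $p$ and $q$. Repeating this, we may assume that every row has degree at most three.

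\smallskip
\noindent\emph{Step 2: normalizing a kernel vector.}
Let $\Mat^{\mathrm{full}}_r(\Gamma)\subset\Mat^*_r(\Gamma)$ be the open set where the kernel lies in no coordinate hyperplane. For $S\subset J$, let $\Gamma_S$ be obtained by deleting the columns outside $S$. The matrices in $\Mat^*_r(\Gamma)$ whose kernel has support exactly $S$ form an open subset of $\Mat^{\mathrm{full}}_r(\Gamma_S)\times\Gm^e$. Here the torus records the deleted entries, and the open condition is that the whole matrix have kernel of dimension at most $r$. By Lemma \ref{lemm:tame}, it suffices to treat $\Mat^{\mathrm{full}}_r(\Gamma)$.

Rows of degree zero can be discarded, and a row of degree one makes this variety empty. So every row now has degree two or three.

Let $A$ be the linear space of matrices supported on $\Gamma$ whose rows sum to zero, and put $A^*_r=A\cap\Mat_r^*(\Gamma)$. Consider the pairs $(K,f)$ with $K\in\Mat^{\mathrm{full}}_r(\Gamma)$ and $f\in\ker K$ nowhere zero. They form an open subset of the kernel bundle that meets every fiber. The map $(K,f)\mapsto(K\diag(f),f)$ identifies this subset with $A_r^*\times\Gm^J$. It remains to show that $A^*_r$ is tame.

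\smallskip
\noindent\emph{Step 3: passing to differences.}
We construct a multigraph $G$ on the sphere with vertex set $J$. Replace each row of degree two by an edge joining its neighbors. Replace each row of degree three by a thin triangle on its neighbors, enclosing the row and its three edges. Distinct rows give distinct edges. Call the triangles the \emph{black} faces of $G$, and call all other components of the complement of $G$ \emph{white}. Every side of a black triangle has a white face on its other side.

Let $K\in A$. If a black triangle has vertices $1,2,3$ in positive order and its row has entries $a_1,a_2,a_3$, label the oriented sides $12,23,31$ by $a_3,a_1,a_2$, respectively. Define a matrix $\theta(K)$ with a row for each white face $F$ and a column for each black triangle $b$:
\[
\theta(K)_{Fb}=\text{the sum of the labels of the sides of $b$ that border $F$}.
\]
It is supported on the graph $\Gamma'$ that joins $F$ to $b$ when they share a side. This is a subgraph of the dual graph of $G$, so it is planar.

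The columns of $\theta(K)$ sum to zero. Let $A'$ be the linear space of all matrices supported on $\Gamma'$ with this property. The linear map $\theta\colon A\to A'$ is surjective. Indeed, the column of $b$ depends only on the row of $b$, and it is obtained by adding up an arbitrary zero-sum triple over the blocks of a partition.

Let $h$ be the number of connected components of $G$. Since $r\ge1$, the set $J$ is nonempty and $h\ge1$. We claim that if $K\in A$ has nonzero entries on all edges of $\Gamma$, then
\begin{equation}\label{eq:drop}
\dim\ker\theta(K)=\dim\ker K-h.
\end{equation}
A row of degree two says that $x$ has equal values on its two neighbors. Since $a_1+a_2+a_3=0$, a row of degree three says that $a_2(x_2-x_1)=a_3(x_1-x_3)$. As the $a_i$ are nonzero, this holds if and only if
\[
(x_2-x_1,\ x_3-x_2,\ x_1-x_3)=s\,(a_3,a_1,a_2)
\]
for some scalar $s$, which is then unique.

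For a vector $s=(s_b)$ indexed by the black triangles, define a $1$-cochain $\eta_s$ on $G$. On each side of $b$ it equals $s_b$ times the label, and on the remaining edges it is zero. We have shown that $Kx=0$ if and only if $dx=\eta_s$ for some $s$.

Every cycle of $G$ bounds a union of faces on the sphere. So a $1$-cochain is a coboundary if and only if its sum along the full oriented boundary of each face is zero. For $\eta_s$, the condition at a black face holds automatically. The condition at a white face $F$ is $\sum_b\theta(K)_{Fb}s_b=0$. We obtain an exact sequence
\[
0\longrightarrow H^0(G)\longrightarrow\ker K\longrightarrow\ker\theta(K)\longrightarrow0,
\]
which proves \eqref{eq:drop}.

\smallskip
\noindent\emph{Step 4: removing the condition on column sums.}
If $h>r$, then $A_r^*$ is empty. Otherwise put $A'_{r-h}=A'\cap\Mat_{r-h}(\Gamma')$. By \eqref{eq:drop}, $A_r^*$ is open in $\theta^{-1}(A'_{r-h})$. This preimage is the product of $A'_{r-h}$ with an affine space, since $\theta$ is linear and surjective.

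Let $I'$ be the set of white faces. The map $(K',u)\mapsto(\diag(u)^{-1}K',u)$ is an isomorphism
\[
A'_{r-h}\times\Gm^{I'}\simeq\{(K'',u):\ K''\in\Mat_{r-h}(\Gamma'),\ u\in\Gm^{I'},\ u^{t}K''=0\}.
\]
The right side is open in the left kernel bundle over $\Mat_{r-h}(\Gamma')$, and this base is tame by induction. By Lemma \ref{lemm:tame}, $A'_{r-h}$ is tame, and hence so is $A^*_r$.
\end{proof}

\begin{rema}
Read backwards, the proof produces the parametrizations. One starts from an injective planar matrix with free entries. At each stage one rescales the rows by a nowhere zero vector of the left kernel, distributes the entries over the sides of the black triangles, and undoes Steps 2 and 1. Every choice is made in an open subset of a vector space.
\end{rema}

\begin{proof}[Proof of Corollary \ref{coro:subspaces}]
Thicken $G$ to closed discs $D_v$ with disjoint interiors, such that $D_v$ and $D_w$ share a boundary arc for every edge $vw$. On this arc place one \emph{target} node for each vector of a basis of $U_v\cap U_w$. In $D_v$ place one \emph{source} node for each vector of a basis of $U_v$.

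Identify $D_v$ with a rectangle that has the sources near the bottom and the targets on top. Draw an upward wire from every source to every target, with only simple crossings. Each target is a linear combination of the vectors on its incoming wires. Replace a crossing of wires carrying $a$ and $b$ by the usual planar crossover circuit. It has two lower nodes carrying $a$ and $b$, a middle node carrying $c=a+b$, and two upper nodes carrying $c-a$ and $c-b$.

Assign a column to every node. Within each disc, assign a row to each node other than a source, expressing it in terms of its immediate predecessors. The row can be drawn just below its node, so the resulting matrix $K$ has planar support. If $X$ is the matrix whose rows are the vectors at the nodes, then $KX=0$.

By Theorem \ref{theo:planar}, there is a rational matrix $K'$ close to $K$, of the same rank and supported on the same graph. Its kernel is rational and close to that of $K$. So there is a rational $X'$ close to $X$ with $K'X'=0$.

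Let $U'_v$ be the span of the new source vectors in $D_v$. In each row, the coefficient of the node being expressed is still nonzero. Proceeding upwards, we find that all the vectors in $D_v$ lie in $U'_v$. The targets on each arc remain independent, so $\dim(U'_v\cap U'_w)\ge\dim(U_v\cap U_w)$. The reverse inequality holds by semicontinuity.
\end{proof}

\section{The local cohomological defect in dimension four}\label{sec:four}

Let $\Sigma$ be a cell decomposition of the $2$-sphere in which every $2$-cell is bounded by a simple cycle of length at least three. Let $V$ be its vertex set. We call the $2$-cells faces, and identify each face $F$ with its set of vertices.

For $n\ge3$, let $Y_n\subset(\bA^n)^V$ be the variety of tuples $(x_v)$ such that the vectors of each face span a $3$-dimensional space and any three of them are independent. For such a tuple, let $L_F\subset k^F$ be the $3$-dimensional space of restrictions of linear functions. Put
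\[
H=\{f\in k^V:\ f|_F\in L_F\text{ for every face }F\}.
\]
Let $Y_{n,r}\subset Y_n$ be the locus where $\dim H=r$.

\begin{prop}\label{prop:spheres}
The variety $Y_{n,r}$ is tame for all $n\ge3$ and all $r$.
\end{prop}

\begin{proof}
Let $Q$ be the variety of all collections of $3$-dimensional subspaces $L_F\subset k^F$ whose Pl\"ucker coordinates are all nonzero. The formula for $H$ makes sense on $Q$. Over the locus $Q_r$ where $\dim H=r$, the spaces $H$ form a vector bundle. A point of $Y_{n,r}$ is the same as a point of $Q_r$ together with $n$ elements of $H$ whose restrictions span every $L_F$. So it suffices to show that $Q_r$ is tame.

For a face $F$ with vertices $1,\ldots,m$ in cyclic order, introduce variables $z_1,\ldots,z_{m-1}$ and the equations
\begin{equation}\label{eq:face}
z_i=f_{i+1}-c_if_i\quad(1\le i\le m-1),\qquad z_{i+1}=\alpha_iz_1+\beta_iz_i\quad(2\le i\le m-2).
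\end{equation}
The graph $\Gamma$ of the whole system, taken over all faces, is planar. To draw it, place the $z_i$ in order on a circle inside $F$. Put the rows of the first kind between this circle and the boundary of $F$. Put the rows of the second kind in the triangles $z_1z_iz_{i+1}$.

Let $B_r$ be the variety of parameters $(c,\alpha,\beta)$, for all faces, for which the system has an $r$-dimensional solution space. Consider the open subset of $\Mat_r(\Gamma)$ where the entries that equal $\pm1$ in \eqref{eq:face} are nonzero. A matrix in it can be brought to the form \eqref{eq:face} in exactly one way by scaling the rows of the first kind, then the columns $z_i$, and then the rows of the second kind. So this open subset is the product of $B_r$ with a torus. By Theorem \ref{theo:planar}, $B_r$ is tame.

We now compare $B_r$ with $Q_r$. For a single face, the solutions of \eqref{eq:face} are freely determined by $f_1,z_1,z_2$. They project isomorphically onto a $3$-dimensional subspace $L_F\subset k^F$. The solutions with $z=0$ form a line in $L_F$, spanned by $(1,c_1,c_1c_2,\ldots)$.

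Conversely, start with a point of $Q$ and a nowhere zero vector $\ell\in L_F$. Set $c_i=\ell_{i+1}/\ell_i$, and regard $f_i$ and $z_i=f_{i+1}-c_if_i$ as elements of $L_F^*$. Then $z_i$ spans the intersection of the planes $\langle f_i,f_{i+1}\rangle$ and $\ell^\perp$. For $2\le i\le m-2$, the planes $\langle f_1,f_2\rangle$ and $\langle f_i,f_{i+1}\rangle$ are distinct, and a general $\ell$ does not vanish on their intersection. For such $\ell$, the elements $z_1,z_i$ form a basis of $\ell^\perp$. This determines $\alpha_i$ and $\beta_i$.

Let $E^\circ$ be the open subset of the bundle $\bigoplus_FL_F$ over $Q_r$ where every $\ell$ is general in this sense. It meets every fiber. The two constructions are mutually inverse once we record the value $\ell_1$ for each face, and they identify the solution space of the whole system with $H$. They therefore identify $E^\circ$ with an open subset of the product of $B_r$ and a torus. By Lemma \ref{lemm:tame}, $Q_r$ is tame.
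\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:four}]
Let $\Sigma$ be the boundary of a cross-section of a cone of type $\cP$. No three vertices of a convex polygon are collinear, so $\cR(\cP)\subset Y_4(\RR)$. On $Y_4(\RR)$ the hyperplanes spanned by the faces vary continuously. Hence $\cR(\cP)$ is open in $Y_4(\RR)$, by Lemma \ref{lemm:facets}. Evaluation on the generators identifies $\PL(\sigma)$ with $H$. Thus
\[
\cR_r(\cP)=\cR(\cP)\cap Y_{4,r+4}(\RR),
\]
and Proposition \ref{prop:spheres} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:four}]
Each $\cR_r(\cP)$ is an explicit semialgebraic set, and it is empty for $r>|\cP_1|-4$. Tarski's algorithm decides which of these sets are nonempty. By Theorem \ref{theo:four}, those are exactly the ones containing a rational cone. Proposition \ref{prop:delta} now gives (1).

A complete toric threefold whose fan has $d_1$ rays and $d_3$ maximal cones has
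\[
b_1=b_5=0,\qquad b_4=d_1-3,\qquad b_3=b_2+d_1-d_3-1;
\]
see \cite[\S12.3]{CLS}. So for (2) it suffices to find the values of $b_2$. In the projective case, use \eqref{eq:b2} and the preceding paragraph.

In the complete case, let $\Sigma$ be the cell decomposition cut out by the fan on the unit sphere. The tuples that generate a complete fan of this type form a semialgebraic subset of $Y_3(\RR)$. This subset is open, since strict convexity of the polygons and completeness of a simplicial refinement without new rays both survive small perturbations. A rational fan in $Y_{3,r}$ has $b_2=r-3$. We conclude as before, using Proposition \ref{prop:spheres} with $n=3$.

For (3), apply Theorem \ref{theo:four} to the dual of the cone over $P\times\{1\}$, and slice the duals of the approximating cones at height one.
\end{proof}

\section{Universality in dimension five}\label{sec:five}

We first encode equations by line arrangements, using the von Staudt construction as in Mn\"ev's theorem \cite{Mn}. We then build cones on which a nonlinear element of $\PL(\sigma)$ exists exactly when the required incidences hold.

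\subsection{Line arrangements}
A \emph{normal system} in unknowns $t_0,\ldots,t_m$ consists of the conditions $t_0=0$, $t_1=1$ and $t_i\ne t_j$ for $i\ne j$, together with finitely many equations of the forms $t_i+t_j=t_l$ and $t_it_j=t_l$. We always include the trivial equations
\[
t_i+t_0=t_i,\qquad t_0+t_i=t_i,\qquad t_1t_i=t_i .
\]
Any affine variety over $\QQ$ can be effectively partitioned into finitely many locally closed pieces, each isomorphic to the solution set of a normal system. To do so, write each defining equation as an equality of polynomials with nonnegative integer coefficients. Introduce an unknown for every intermediate sum and product, and split into cases according to which unknowns coincide.

A solution of a normal system gives the following lines in the projective plane: the line at infinity $L_\infty$, and
\begin{equation}\label{eq:lines}
A_i:\ x=t_i,\qquad B_i:\ y=t_i,\qquad C_i:\ y=x+t_i,\qquad D_i:\ y=t_ix .
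\end{equation}
We identify the labels $D_0=B_0$ and $D_1=C_0$. The lines are then pairwise distinct. Each of the following \emph{families} is concurrent:
\begin{itemize}
\item $\{L_\infty,A_0,\ldots,A_m\}$, $\{L_\infty,B_0,\ldots,B_m\}$, $\{L_\infty,C_0,\ldots,C_m\}$ and $\{A_0,D_0,\ldots,D_m\}$;
\item $\{A_i,C_j,B_l\}$ for each equation $t_i+t_j=t_l$;
\item $\{A_i,D_j,B_l\}$ for each equation $t_it_j=t_l$.
\end{itemize}
Number the families $0,\ldots,s$, starting with the first one listed. Every label belongs to some family of positive index.

An \emph{arrangement} is an assignment of pairwise distinct lines to the labels with two properties: the lines of family $i$ have a common point $w_i$, and no line outside family $0$ passes through $w_0$. In particular, $w_i\ne w_0$ for $i\ge1$.

\begin{lemm}\label{lemm:staudt}
Every arrangement over a field $k\supset\QQ$ is projectively equivalent to \eqref{eq:lines} for a unique solution over $k$. For $i\ge2$, the number $t_i$ is a cross-ratio of $A_i,A_1,A_0,L_\infty$.
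\end{lemm}

\begin{proof}
Let $O$ be the common point of $A_0$ and the $D_i$. It differs from $w_0=A_0\cap L_\infty$, so it is not on $L_\infty$. The lines $A_0,B_0,C_0$ are distinct and pass through $O$. Hence there are affine coordinates on the complement of $L_\infty$ in which these lines are $x=0$, $y=0$ and $y=x$, and in which $A_1$ is $x=1$.

Each $A_i$ then has an equation $x=t_i$, and the $t_i$ are distinct. The families of the three kinds of trivial equations force $B_i$, $C_i$ and $D_i$, in turn, to be as in \eqref{eq:lines}. The other families give the remaining equations.
\end{proof}

\subsection{Subdivisions and truncations}
For a set $T$ of vertices of a simplicial complex, write $\overline T$ for the union of $T$ and the set of its neighbors.

\begin{lemm}\label{lemm:routing}
Let $\Delta_0$ be a simplicial $3$-sphere, and let $S_0,\ldots,S_q$ be sets covering its vertex set. By stellar subdivisions one can construct a complex $\Delta$, and nonempty sets $T_0,\ldots,T_q$ of new vertices, such that:
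\begin{enumerate}
\item every edge of $\Delta_0$ is an edge of $\Delta$;
\item each $T_j$ induces a connected graph;
\item the vertices of $\Delta_0$ in $\overline T_j$ are exactly those of $S_j$;
\item every new vertex lies in exactly one $\overline T_j$.
\end{enumerate}
\end{lemm}

\begin{proof}
First, for $j=0,\ldots,q$ in turn, subdivide all tetrahedra of the current complex, and then all triangles that were present before this round. Let $T_j$ be the set of vertices added in round $j$. No edge is destroyed. Each $T_j$ is connected, because it carries a subdivision of the dual graph of a $3$-sphere. Every vertex of $\Delta_0$ has a neighbor in each $T_j$.

Next, for $j=0,\ldots,q$ in turn, list the current edges joining $T_j$ to a vertex outside $T_j\cup S_j$, and subdivide them. Let $T_j'$ be the set of vertices so added. These rounds destroy no edge of $\Delta_0$, no edge inside any $T_i$, and no edge from $T_i$ to $S_i$. Immediately after round $j$ we have $\overline T_j=T_j\cup S_j\cup T_j'$.

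A later round $i$ does not change $\overline T_j$. Indeed, no vertex $a\in T_i$ is adjacent to $T_j$, and a stellar subdivision creates no edge between existing vertices. The vertex that subdivides an edge at $a$ is joined only to $a$ and to neighbors of $a$, hence not to $T_j$. All four properties follow.
\end{proof}

Now let $\Delta$ be the boundary complex of a simplicial $4$-polytope, and let $T$ be a set of its vertices. Cut off each vertex in $T$ by a hyperplane close to it. Let $\cP(\Delta,T)$ be the face lattice of the cone over the result. It has a facet $F_a$ for each $a\in T$ and a facet $F_\tau$ for each tetrahedron $\tau$. Its rays correspond to the vertices $v\notin T$ and to the pairs $(a,v)$ with $a\in T$ and $v$ adjacent to $a$.

The first part of the next lemma is dual to the classical argument that a chain of triangles is Minkowski indecomposable \cite{She}.

\begin{lemm}\label{lemm:truncation}
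Let $\cP=\cP(\Delta,T)$.
\begin{enumerate}
\item Let $T'\subset T$ be nonempty and connected, let $\sigma\in\cR(\cP)$, and let $f\in\PL(\sigma)$. There is a unique linear function that agrees with $f$ on $F_a$ and $F_\tau$ for all $a\in T'$ and all $\tau\ni a$.
\item $\cR(\cP)$ is open in the real locus of a smooth rational variety over $\QQ$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) Let $\tau,\tau'$ share a triangle containing $a\in T'$. The face $\mu=F_a\cap F_\tau\cap F_{\tau'}$ has codimension three and lies in only these three facets. After subtracting a linear function, $f$ vanishes on $\mu$. Its restriction to the three facets then descends to the boundary of the simplicial cone $\sigma/\langle\mu\rangle$, where every piecewise linear function is linear. So $f$ agrees with a single linear function on the three facets.

Any two facets span $\RR^5$. Since the link of $a$ is a $2$-sphere, we obtain one linear function for $F_a$ and all $F_\tau$ with $\tau\ni a$. Adjacent vertices of $T'$ lie in at least two common tetrahedra, so their functions coincide.

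(2) Let $\sigma\in\cR(\cP)$, and let $y_\tau$ be the vertex dual to $F_\tau$ in a cross-section of $\sigma^\vee$. The four triangles of $\tau$ give four edges at $y_\tau$. Any two of them lie in a $2$-face, corresponding to an edge of $\tau$. The directions of these four edges are independent. Otherwise a relation among them would have two positive and two negative coefficients, and two distinct $2$-faces would share a relative interior point. So $y_\tau$ and these four neighbors form a basis of $M_\RR$.

For $v\in\tau$, consider the hyperplane spanned by $y_\tau$ and the three neighbors $y_{\tau'}$ with $v\in\tau'$. It is spanned by any two of the $2$-faces given by the edges of $\tau$ at $v$. Two adjacent tetrahedra containing $v$ share two such edges, so the hyperplane depends only on $v$. Thus the spans of the $F_\tau$ with $\tau\ni v$ meet in a single point $p_v\in\PP^4$, and the four points $p_v$ of any tetrahedron are independent.

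Let $h_a$ be the hyperplane spanned by $F_a$. It does not contain $p_a$, since otherwise every ray of $F_a$ would give the point $p_a$. The spans of the $F_\tau$ with $\tau\supset\{a,v\}$ meet in the line $\overline{p_ap_v}$. Hence the rays of $\sigma$ give the points
\begin{equation}\label{eq:rays}
p_v\quad(v\notin T),\qquad \overline{p_ap_v}\cap h_a\quad(a\in T,\ v\text{ adjacent to }a).
\end{equation}

Conversely, consider arbitrary tuples $((p_v),(h_a))$ in which the points of each tetrahedron are independent and $p_a\notin h_a$. For each facet, the corresponding points \eqref{eq:rays} lie in a hyperplane. Let $U$ be the Zariski open set where they always span it, and where for every $v$ the hyperplanes of the $F_\tau$ with $\tau\ni v$ meet only in $p_v$. On $U$, the tuple is recovered from \eqref{eq:rays} by taking spans and intersections, so \eqref{eq:rays} is an immersion. Choosing vectors that represent these points gives a torus bundle $Y\to U$, which is smooth and rational. We have shown that $\cR(\cP)\subset Y(\RR)$, and this subset is open by Lemma \ref{lemm:facets}.
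\end{proof}

Our starting sphere will be the join of two cycles, which is the boundary of the free sum of two polygons. We need the following realizations of it.

\begin{lemm}\label{lemm:join}
For every $s\ge1$ there is an $\epsilon\in(0,1/3)$ with the following property. Let $\cB$ be the boundary cycle of a convex polygon in $\RR^2$ containing the disc of radius $1/3$ about $0$. Let $w_1,\ldots,w_s$ be points within $\epsilon$ of $0$. Suppose that all these points and vertices have coordinates in $k\subset\RR$, and let $\cW$ be the cycle on the symbols $g,w_1,\ldots,w_s,g'$.

Then $\cB*\cW$ is the boundary complex of a cross-section of a cone in $\RR^3\oplus\RR^2$ whose generators $x_v$ are defined over $k$. The vectors $x_g,x_{g'}$ span $0\oplus\RR^2$, and every other $x_v$ projects to a positive multiple of $(1,v)\in\RR^3$.
\end{lemm}

\begin{proof}
Take a rational cone over an $(s+2)$-gon, with generators $u_0,\ldots,u_{s+1}$ in cyclic order. Use an interior rational vector $e$, together with $u_0$ and $u_{s+1}$, as a basis. Then $u_i=(\lambda_i,n_i)\in\RR\oplus\RR^2$, where $\lambda_0=\lambda_{s+1}=0$ and the other $\lambda_i$ are positive. Set
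\[
x_b=((1,b),0)\ \ (b\in\cB),\quad x_{w_i}=(\lambda_i(1,w_i),n_i),\quad x_g=(0,n_0),\quad x_{g'}=(0,n_{s+1}).
\]
For an edge $bb'$ of $\cB$, let $h$ be the linear function on $\RR^3$ with $h(1,b)=h(1,b')=0$ and $h(1,0)=1$. Then $|h(1,w_i)-1|\le3\epsilon$.

The map $h\oplus\mathrm{id}$ kills $x_b$ and $x_{b'}$, and it sends the other generators from $\cB$ to positive multiples of $e$. It sends the generators from $\cW$ close to the $u_i$. If $\epsilon$ is small in terms of the $u_i$, these images still generate a cone over an $(s+2)$-gon, in the same cyclic order and with $e$ in its interior. Pulling back the facet functions of this cone gives the functions required by Lemma \ref{lemm:facets}.
\end{proof}

\subsection{The construction}

\begin{proof}[Proof of Theorem \ref{theo:five}]
We may assume that $Z$ is the solution set of a normal system. Number the labels of its lines $1,\ldots,q$.

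Give each label two symbols, called its \emph{ends}. For each label in family $0$, one end is $w_0$. All other ends are distinct new symbols. Let $\cB$ consist of all the ends and three further symbols, one of which is called $o$. We construct one face lattice for each cyclic order on $\cB$.

Fix such an order. Let $\cW$ be the cycle $g,w_1,\ldots,w_s,g'$, and put $\Delta_0=\cB*\cW$. Let $S_0$ consist of all vertices except $o$. For $1\le j\le q$, put
\[
S_j=\{g,g',o\}\cup\{\text{the two ends of }j\}\cup\{w_i:\ i\ge1,\ j\text{ belongs to family }i\}.
\]
Thus $S_j$ contains exactly three vertices of $\cB$ and at least three of $\cW$. Apply Lemma \ref{lemm:routing}, and set $\cP=\cP(\Delta,\bigcup_jT_j)$.

A stellar subdivision of the boundary of a simplicial polytope is realized by adding a vertex just beyond the subdivided face. So any realization of $\Delta_0$ over $k\subset\RR$ gives a realization of $\Delta$, and then one of $\cP$, over $k$. The generators $x_v$ for $v\in\Delta_0$ are unchanged. Property (1) is Lemma \ref{lemm:truncation}(2).

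\smallskip
\noindent\emph{From cones to arrangements.}
Let $\sigma\in\cR(\cP)$ be arbitrary. The edges of $\Delta_0$ give $2$-dimensional faces of $\sigma$. A hyperplane section of $\sigma$ is a cone over a polytope of dimension at most three. The graph of such a polytope is planar, so it contains no $K_{3,3}$. Therefore:
\begin{itemize}
\item[$(*)$] A linear function that vanishes on three generators from $\cB$ and three from $\cW$ is zero.
\end{itemize}

Let $f\in\PL(\sigma)$, and let $\ell_j$ be the linear function that Lemma \ref{lemm:truncation}(1) attaches to $T_j$. Then $\ell_j(x_v)=f(x_v)$ for $v\in S_j$. After subtracting $\ell_0$ from $f$, we may assume that $\ell_0=0$. Then for $j\ge1$,
\begin{equation}\label{eq:pins}
\ell_j(x_v)=0\quad(v\in S_j\setminus\{o\}),\qquad \ell_j(x_o)=f(x_o).
\end{equation}
If $f(x_o)=0$, then all $\ell_j$ vanish by $(*)$. The sets $\overline T_j$ cover the vertices of $\Delta$, so $f$ agrees with some $\ell_j$ on each ray of $\sigma$. Hence $f=0$. This proves that $\delta(\sigma)\le1$.

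Suppose that $\delta(\sigma)=1$, and choose $f$ with $f(x_o)\ne0$. We work in the projective plane $\PP(\RR^5/\langle x_g,x_{g'}\rangle)$. Since $x_g,x_{g'}$ generate a face, every other vertex of $\Delta_0$ defines a point of this plane. Distinct $b,b'\in\cB$ define distinct points. Otherwise $x_g,x_{g'},x_b,x_{b'}$ would lie in a section of $\sigma$ of dimension at most three, whose cross-section would have three edges at $g$.

By \eqref{eq:pins}, each $\ell_j$ with $j\ge1$ defines a line. It passes through the two ends of $j$, and through $w_i$ whenever $j$ belongs to family $i$. By $(*)$, it contains no third point of $\cB$. So these lines are pairwise distinct, and only those of family $0$ pass through $w_0$. They form an arrangement.

Lemma \ref{lemm:staudt} now assigns a point of $Z(\RR)$ to $\sigma$. Each line is spanned by its two ends, and the $t_i$ are cross-ratios of the lines. So this assignment is continuous, is given locally by rational functions over $\QQ$, and sends $k$-points to $k$-points.

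\smallskip
\noindent\emph{From arrangements to cones.}
Take a solution over $k\subset\RR$ and its arrangement. Let $\Omega$ be the set of all intersection points of two of its lines, other than $w_0$. Choose coordinates $(z:x:y)$ over $k$ such that $w_0=(1:1:0)$ and the line $x=z$ misses $\Omega$. The transformation
\[
(z:x:y)\mapsto(x+c(z-x):x:y)
\]
fixes $w_0$, and it moves all points of $\Omega$ towards $(1:0:0)$ as $c\to\infty$. So in the chart $z=1$ we may assume that $w_0$ lies on the unit circle and that $\Omega$ lies within $\epsilon$ of the origin, with $\epsilon$ as in Lemma \ref{lemm:join}.

Every line contains a point of $\Omega$, so it meets the circle in two points. Use these as its ends. They are all distinct, apart from the common end $w_0$. Add three further points of the circle, on none of the lines, whose convex hull contains the closed disc of radius $1/3$ in its interior. Now move all these points except $w_0$ slightly, keeping each end on its line, so that they have coordinates in $k$. They remain in convex position, and they determine a cyclic order on $\cB$.

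Apply Lemma \ref{lemm:join}, and perform the subdivisions and truncations for this cyclic order. We obtain a cone $\sigma$ over $k$. Put $\ell_0=0$. For $j\ge1$, let $\ell_j$ be the equation of line $j$, pulled back to $\RR^3\oplus\RR^2$ and scaled so that $\ell_j(x_o)=1$.

On the vertices of $\Delta$, define $f(x_v)=\ell_j(x_v)$ for $v\in\overline T_j$. This is consistent by Lemma \ref{lemm:routing}(3) and (4). Extend $f$ linearly over the simplicial facets of the cone over $\Delta$. It then equals $\ell_j$ on every facet containing a vertex of $T_j$. After truncation, put $f=\ell_j$ on $F_a$ for $a\in T_j$. The result lies in $\PL(\sigma)$. It is not linear, since it vanishes on at least two facets while $f(x_o)=1$. So $\delta(\sigma)=1$, and $\sigma$ maps to the given solution. This proves (3).

\smallskip
\noindent\emph{The remaining assertions.}
For any cyclic order on $\cB$, apply Lemma \ref{lemm:join} to a rational polygon and to rational points $w_1,\ldots,w_s$ that lie on none of its chords. The resulting rational cone has $\delta=0$, since we showed that $\delta=1$ forces the $w_i$ to lie on chords. Once its existence is known, such a cone can be found by enumeration. This gives the cones $\sigma_i$.

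Finally, a vertex $a\in T_0$ that subdivided a triangle has at least five neighbors in $\Delta$. In every realization, $F_a$ is therefore a cone over a simplicial $3$-polytope with at least five vertices, and $\delta(F_a)\ge1$. By Proposition \ref{prop:delta} and \eqref{eq:lcdef}, every rational $\sigma\in\cR(\cP)$ has $\lcdef(X_\sigma)\ge1$. The defect is at most two, with equality exactly when $\delta(\sigma)=1$. This completes the proof of (2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro:decision}]
For $n\le3$ the defect is always zero, and for $n=4$ we apply Corollary \ref{coro:four}.

Let $n\ge5$. By \S\ref{sec:ishida}, the problem asks whether an explicit semialgebraic set over $\QQ$ has no rational point. Inequations can be turned into equations by introducing inverses, and inequalities by introducing sums of four squares. So the problem reduces to Hilbert's tenth problem over $\QQ$.

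Conversely, given $Z$, compute the cones $\sigma_i$ of Theorem \ref{theo:five}. They have defect one. The set $Z(\QQ)$ is nonempty if and only if some $\cP^{(i)}$ also has a rational realization of defect two. This gives the reverse reduction for $n=5$.

For larger $n$, replace $\sigma_i$ by an $(n-5)$-fold pyramid over it. Every rational cone of this type is an iterated pyramid over a rational cone of type $\cP^{(i)}$. By \cite[Theorem 1.8]{KV}, adjoining a ray outside the span of a rational cone does not change the local cohomological defect. So the same reduction applies.
\end{proof}

\begin{rema}
By \eqref{eq:b2}, the same argument applies to the question whether the second Betti number of a given projective toric fourfold is shared by all projective toric fourfolds with the same poset of cones. This question is also Turing equivalent to Hilbert's tenth problem over $\QQ$.
\end{rema}

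\begin{exam}
Apply Theorem \ref{theo:five} to $Z=\{t^2=2\}$. One of the resulting face lattices $\cP$ has a nonempty jump locus $\cR_1(\cP)$ without rational points, although rational cones are dense in $\cR(\cP)$. Every toric variety of type $\cP$ has defect one, while the right side of \eqref{eq:lcdef} equals two for a cone of type $\cP$ defined over $\QQ(\sqrt2)$. Theorem \ref{theo:four} shows that no such example exists in dimension four.
\end{exam}

\end{document}
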